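\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=\rm(\alph*),itemsep=3pt,topsep=3pt}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sur}{sur}
\DeclareMathOperator{\Col}{Col}
\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1:} {\it #2.}\par\smallskip}

\title{Cycle partitions of regular graphs\\ down to the square-root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
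\noindent
Gruslys and Letzter proved that every $d$-regular graph on $n$ vertices with $d=\Omega(n)$ has a vertex partition into at most $n/(d+1)$ cycles. We prove the same tight bound whenever $n$ is large and $d\ge\sqrt n\,(\log n)^{150}$. This range is optimal up to the polylogarithmic factor: for every $d\ge3$ we construct a $d$-regular graph on $O(d^2)$ vertices for which the bound fails, even if single vertices and edges count as cycles.
\end{abstract}

\section{Introduction}

By Dirac's theorem, an $n$-vertex graph of minimum degree at least $n/2$ is Hamiltonian, provided that $n \ge 3$. For smaller degrees one may hope to partition the vertices into a few cycles or paths instead. Unbalanced complete bipartite graphs show that a bound on the minimum degree is not enough for this, which leads one to regular graphs. A disjoint union of copies of $K_{d+1}$ needs $n/(d+1)$ paths, and Magnant and Martin~\cite{MM} conjectured that no $d$-regular graph on $n$ vertices needs more.

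Their conjecture is now a theorem. They verified it for $d\le5$, Feige and Fuchs~\cite{FF} did so for $d=6$, and Gruslys and Letzter~\cite{GL} for $d=\Omega(n)$. Montgomery, M\"uyesser, Pokrovskiy and Sudakov~\cite{MMPS} proved an approximate version. Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser~\cite{Crot} obtained $2n/(d+1)$ paths by rotating linear forests, and very recently Liu and Gao~\cite{LG} refined this method to settle the conjecture for all $d$.

Much less is known about cycles. The theorem of Gruslys and Letzter gives at most $n/(d+1)$ cycles when $d\ge cn$ and $n\ge n_0(c)$, and Lo, Patel and Y{\i}ld{\i}z~\cite{LPY} extended it to digraphs of linear degree. For sparser graphs we know only of approximate results. Letzter, Methuku and Sudakov~\cite{LMS} covered almost all vertices by $n/(d+1)$ disjoint cycles when $d$ is at least a large power of $\log n$. Christoph et al.~\cite{Cent} partitioned all vertices into $O((n\log d)/d)$ cycles and edges. Gruslys and Letzter expected their own method to extend to $d\ge cn/\sqrt{\log\log n}$. They raised the problem of reaching $d\ge n^{1-\delta}$, and considered degrees near $\sqrt n$ to be beyond current techniques. We prove the exact bound down to such degrees.

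\begin{thm}\label{thm:main}
There is $n_0$ such that the vertex set of every $d$-regular graph on $n\ge n_0$ vertices with $d\ge\sqrt n\,(\log n)^{150}$ can be partitioned into at most $n/(d+1)$ cycles.
\end{thm}

All cycles in Theorem~\ref{thm:main} have at least three vertices. In view of the result for paths, one might expect the bound to hold for every $d$, at least if degenerate cycles are permitted. This is false, and the exponent $1/2$ in Theorem~\ref{thm:main} cannot be lowered.

\begin{prop}\label{prop:example}
Let $d\ge3$. Put $n=d^2+3d+1$ if $d$ is even and $n=2d^2+5d+1$ if $d$ is odd. There is a $d$-regular graph on $n$ vertices that cannot be covered by at most $n/(d+1)$ cycles, even if the cycles may overlap and single vertices and edges count as cycles.
\end{prop}

\section{Overview}

\subsection{Outline of the proof}

We do not look for Hamilton cycles in sparse pieces of the graph, since a cycle slightly longer than $d$ is already long enough. Only near-cliques of order about $d$, which we call cores, need exact treatment. The main task is to cover the vertices away from the cores by paths that end in cores and by cycles that send out few edges. Such a cycle is long enough, as otherwise it would give a further core.

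To find this cover we put doubly stochastic weights on the edges, so that almost every cycle of positive weight has an edge in an expander. As in~\cite{GL}, we pass to a bipartite lift, destroy unwanted cycles at random, and restore balance by a flow. We check the flow condition by counting cuts, as Goel, Kapralov and Khanna~\cite{GKK} did for matchings in random subgraphs of regular bipartite graphs. We then choose a random cycle factor according to the weights. It behaves like a random set of edges up to an error of $O((n/d)\log n)$, which is much smaller than $d$ in our range. This lets us absorb its short cycles using the expanders, and merge the remaining cycles along $4$-cycles.

Finally, we count. If there are many vertices outside the cores, or if two cores can be put on one cycle, then we have room to spare. Otherwise the cores lie in different blocks, and an induction over the block tree gives the exact bound.

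\subsection{Key lemmas}

From now on $G$ is a graph as in Theorem~\ref{thm:main}, with vertex set $V$, and $n$ is large. Logarithms are natural and implicit constants are absolute. We set
\[
L=\log n,\qquad s=n/d\le d/L^{300},\qquad \zeta=10^{-6},\qquad \eps=10^{-9}.
\]

A non-empty set $Q\subset V$ is a \emph{core} if $|Q|\le(1+\eps)d$, the graph $G[Q]$ has minimum degree at least $(1-\eps)d$, and no vertex outside $Q$ has more than $(1-\eps/2)|Q|$ neighbours in $Q$. Fix a maximal family $Q_1,\dots,Q_m$ of disjoint cores; the word `core' will refer to these. Note that $m\le2s$, and that a vertex of a core has at most $\eps d$ neighbours outside it. Let $R$ be the set of vertices in no core. A vertex of $R$ is a \emph{satellite} if it has at most $\zeta d$ neighbours in $R$. Let $F$ be the set of all other vertices of $R$.

\begin{lem}\label{lem:cores}
The following statements hold.
\begin{enumerate}
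\item If $S\subset R$ is non-empty and $e(S,V\sm S)\le d|S|/L$, then $|S|\ge(1+\eps/2)d$.
\item Each satellite can be assigned a core and three of its neighbours in that core, so that these triples are disjoint and no core is assigned to more than $4\eps d$ satellites.
\end{enumerate}
\end{lem}

Fix such an assignment. A satellite together with its triple is a \emph{cell}, and every remaining vertex of a core is a cell by itself. The \emph{hub} $H_i$ is the set of cells that meet $Q_i$, so $d/2\le|H_i|\le2d$. Let $G^*$ be the multigraph on $V^*=F\cup H_1\cup\dots\cup H_m$ obtained by contracting the cells and discarding loops. A cell sends at most $2\zeta d$ edges to $F$, and at most four to any one vertex of $F$.

Consider a cycle in $G^*$, where two parallel edges count as a cycle, and let $S$ be its set of vertices in $F$. We call the cycle \emph{closed} if $e(S,V\sm S)\le d|S|/L$ and it passes through at most $|S|/L$ cells. The next lemma is the main part of the proof.

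\begin{lem}\label{lem:cover}
There is a set $J^*$ of edges of $G^*$, each meeting $F$, with the following properties:
\begin{enumerate}
\item every vertex of $F$ has degree $2$ in $J^*$, and every cell has degree at most $2$;
\item every hub meets an even number of edges of $J^*$, and this number is at most $d/1000$;
\item all but $O(|R|/(dL))$ of the cycles in $J^*$ are closed.
\end{enumerate}
\end{lem}

It is essential that the error in (c) is measured by $|R|$ and not by $n$. The last two lemmas concern the cores.

\begin{lem}\label{lem:complete}
Let $J$ be a spanning subgraph of $G$ with maximum degree at most $2$. Suppose that every vertex of $R$ has degree $2$ in $J$, and that the sum of the $J$-degrees in each core is even and at most $d/10$. Then $J$ extends to a $2$-factor of $G$ in which, for each core $Q$, the vertices of $Q$ with $J$-degree less than $2$ lie on one cycle.
\end{lem}

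We call this cycle the \emph{cycle of $Q$}. Every other cycle of the $2$-factor is a cycle of $J$.

\begin{lem}\label{lem:blocks}
At most $n/(d+1)$ blocks of $G$ have at least $d/2+1$ vertices.
\end{lem}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $J^*$ from Lemma~\ref{lem:cover}, and say that it has $t$ closed cycles and $t'$ other cycles. Let $F_1$ be the set of vertices of $F$ on closed cycles, and let $F_2=F\sm F_1$.

We first join up some hubs. A cell is \emph{unused} if it meets no edge chosen so far, and initially every hub (and its core) is \emph{solo}. A \emph{connector} is a matching of unused cells in $G^*$ such that each edge joins two different hubs, at least one of them solo, and the edges form a cycle (possibly of length two) when the hubs are contracted. While a connector exists, we choose one, and the hubs that it meets cease to be solo. Altogether the connectors have at most $2m$ edges. Suppose that $m_1$ hubs remain solo, and put $m_2=m-m_1$.

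View $J^*$ and the connectors as edges of $G$. Each cell meets at most two of them, so at least two vertices of each triple have degree less than $2$. We can therefore raise the degree of each satellite to $2$ by joining it to vertices of its triple. The resulting graph $J$ satisfies the assumptions of Lemma~\ref{lem:complete}. Its cycles contract to distinct cycles of $J^*$. Each edge of a connector lies on a path component of $J$ with ends in the two corresponding cores, so these cores have the same cycle. Hence $G$ has a $2$-factor with at most
\[
k=m_1+m_2/2+t+t'
\]
cycles. To compare $k$ with $n/(d+1)$, write $N[v]$ for the closed neighbourhood of $v$ and define
\[
\varphi(v)=\sum_{Q\text{ solo}}\frac{|N[v]\cap Q|}{|Q|},
\qquad\text{so that}\qquad
\sum_{v\in V}(1-\varphi(v))=n-(d+1)m_1 .
\]

Take a maximal matching of unused cells whose edges join different hubs, at least one of them solo. It contains no connector, so it has at most $m$ edges. Let $Z\subset V$ be the union of the cells that are used or covered by this matching. Then $|Z|\le8|F_2|+4|F_1|/L+24m$, and $Z$ meets every edge between a solo hub and another hub.

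The edges that leave a solo core at a vertex of $Z$ contribute at most $2\eps|Z|$ in total to the values of $\varphi$ at their other ends. Ignore these contributions. Then a vertex $v\notin F\cup Z$ has $\varphi(v)\le1$ if it lies in a solo core, $\varphi(v)=0$ if it lies in another core, and $\varphi(v)\le1-\eps/2$ if it is a satellite. A vertex of $Z$ exceeds the relevant bound by at most $3\eps$, since $\varphi\le1+2\eps$ everywhere and $\varphi\le2\eps$ on cores that are not solo. Thus
\[
\sum_{v\notin F}(1-\varphi(v))\ge(1-\eps)dm_2+\eps|R\sm F|/2-5\eps|Z|.
\]
On $F_2$ we have $\varphi\le(1-\zeta)/(1-\eps)\le1-\zeta/2$. If $S$ is the set of vertices of $F$ on a closed cycle, then Lemma~\ref{lem:cores}(a) gives
\[
\sum_{v\in S}(1-\varphi(v))\ge(1-2/L)|S|\ge d+1+\eps|S|/4.
\]
Adding these estimates and using $(d+1)t'=O(|R|/L)$, we obtain
\begin{equation}\label{eq:count}
n-(d+1)k\ge dm_2/4+\eps|R|/5-m.
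\end{equation}
We are done unless $m_2=0$ and $|R|<5m/\eps$. In that case $|R|=O(s)$, so $F=\emptyset$ and $k=m$. Also, \eqref{eq:count} gives $m-1\le n/(d+1)$.

Each core is $2$-connected, so it lies in a block. If these blocks are distinct, then $m\le n/(d+1)$ by Lemma~\ref{lem:blocks}, as required. Otherwise some two cores are joined by two disjoint paths. Choose the two cores and the paths so as to minimise the total length. Then the paths meet these two cores only at their ends, and no other core meets both paths. No core contains more than three vertices of one path, because any two vertices of a core have a common neighbour in it. So the paths have $O(s)$ vertices.

Every vertex of $R$ has $d-O(s)$ neighbours in the $m\le 2s$ cores. Hence we can greedily join each vertex of $R$ outside the paths to two previously untouched vertices of a single core. Together with the two paths, this gives a forest to which Lemma~\ref{lem:complete} applies. The resulting $2$-factor has at most $m-1$ cycles.
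\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Let $k=2$ if $d$ is even and $k=3$ if $d$ is odd. Take $k$ copies of $K_{d+1}$ that share a vertex $w$ and are otherwise disjoint. In the $i$th copy choose a set $A_i$ not containing $w$. The sizes of these sets are $2,d-2$ if $k=2$, and $2,d-1,d-1$ if $k=3$. For each $i$, delete the edges from $w$ to $A_i$ and a perfect matching of $A_i$. Now the $(k-1)d$ vertices of $\bigcup A_i$ have degree $d-2$, and all others have degree $d$. For each $a\in\bigcup A_i$, add a new copy of $K_{d+1}$ minus an edge, and join $a$ to both ends of the missing edge.

The graph is $d$-regular and has $n=(d+1)p-(k-1)$ vertices, where $p=k+(k-1)d$ is the total number of copies. In each copy mark one vertex outside $\{w\}\cup\bigcup A_i$. Any two marked vertices are separated by a cut vertex, so no cycle or edge contains both. Every cover therefore has at least $p>n/(d+1)$ members.
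\end{proof}

\subsection{Structure of the paper}

Lemmas~\ref{lem:cores}, \ref{lem:complete} and~\ref{lem:blocks} are proved in Section~\ref{sec:cores}. The proof of Lemma~\ref{lem:cover} takes up Sections~\ref{sec:weights}--\ref{sec:merge}. Section~\ref{sec:end} discusses what remains open.

\section{Handling the cores}\label{sec:cores}

\begin{proof}[Proof of Lemma~\ref{lem:cores}]
For (a), suppose that $|S|<(1+\eps/2)d$. The average degree of $G[S]$ shows that $|S|\ge(1-1/L)d$. Let $Q$ be the set of vertices with at least $(1-3\eps/4)d$ neighbours in $S$. Since $o(d^2)$ edges leave $S$, the sets $Q$ and $S$ differ in $o(d)$ vertices. It follows that $Q$ satisfies the definition of a core. It is disjoint from $Q_1,\dots,Q_m$, whose vertices have at most $\eps d$ neighbours in $S$. This contradicts maximality.

For (b), write $d_Q(r)$ for the number of neighbours of a satellite $r$ in a core $Q$. At least $d/2$ neighbours of $r$ lie in cores with $d_Q(r)\ge L^2$. Independently for each $r$, choose one of these cores with probability proportional to $d_Q(r)$, and let $r$ place a load of $1/d_Q(r)$ on each of its neighbours there. The total load on a vertex has mean at most $2\eps$, and is a sum of independent terms of size at most $L^{-2}$. By Chernoff's bound, there is an outcome in which all loads are at most $3\eps$. A core $Q$ is then chosen by at most $3\eps|Q|\le4\eps d$ satellites. Any $j$ satellites load at least $j/(3\eps)\ge3j$ vertices, so Hall's theorem provides the triples.
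\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
We use a theorem of P\'osa~\cite{Posa}: in a graph on $N\ge3$ vertices with minimum degree at least $(N+j)/2$, every matching of size $j$ lies on a Hamilton cycle.

In each core, pair up the vertices of $J$-degree $1$ by auxiliary edges. This turns $J$ into a disjoint union of cycles (possibly of length two) and isolated vertices. We treat the cores in turn. Given $Q$, let $Q'$ be its set of vertices of $J$-degree less than $2$. Deleting the auxiliary edges in $Q$ breaks some cycles into at most $d/20$ paths with ends in $Q'$. Let $M$ be the matching that joins the two ends of each path. Since $G[Q']$ has minimum degree at least $(0.9-\eps)d$, there is a Hamilton cycle of $G[Q']\cup M$ through $M$. Replace each edge of $M$ by its path. This unites $Q'$ and the broken cycles into one cycle, and leaves the other cycles unchanged. At the end no auxiliary edge remains.
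\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
Call a block \emph{large} if it has at least $d/2+1$ vertices. We shall only use that $s\le d/25$, so we may assume that $G$ is connected. We may also assume that it has a cut vertex $z_0$. Let $j_B$ be the number of cut vertices in a block $B$. As $\sum_B(|B|-1)=n-1$, there are at most $2s$ large blocks. Every leaf of the block tree is a large block, and hence
\[
\sum_{B\text{ large}}j_B\le6s<d/4.
\]

Root the block tree at $z_0$, and let $z_B$ be the parent of the block $B$. Consider $B$ together with all blocks below it. Let $\sur(B)$ be the number of their vertices other than $z_B$, minus $d+1$ times the number of large blocks among them. Let $\eta(B)$ be the sum of $j_{B'}$ over these large blocks, so $\eta(B)<d/4$. We show by induction that
\begin{quote}
$\sur(B)\ge-1$, and if equality holds then $z_B$ has at most $\eta(B)$ neighbours outside $B$.
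\end{quote}
The statement implies that each cut vertex has at most one child with $\sur=-1$. Applied at $z_0$, this proves the lemma.

Given $B$, let $D$ be the set of vertices $z\in B\sm\{z_B\}$ that have a child $B_z$ with $\sur(B_z)=-1$. If $B$ is not large, then $\sur(B)\ge|B|-1-|D|\ge0$. If $B$ is large, then $\sur(B)\ge y-1-|D|$, where $y=|B|-d-1$. In this case let $P$ be the set of vertices of $B$ that are not cut vertices, so $|P|>d/4$. Each of them has exactly $y$ non-neighbours in $B$. By induction, each $z\in D$ has at most $\eta(B_z)$ neighbours in $P$. So if $z_B$ has $a$ non-neighbours in $P$, then
\[
y|P|\ge a+|D||P|-\sum_{z\in D}\eta(B_z).
\]
The last sum is less than $|P|$. Hence $y\ge|D|$ and $\sur(B)\ge-1$. If equality holds, then $y=|D|$ and $a\le\sum_{z\in D}\eta(B_z)$. The number of neighbours of $z_B$ outside $B$ is then at most $d-|P|+a\le j_B+a\le\eta(B)$.
\end{proof}

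\section{Weighting the edges}\label{sec:weights}

We now begin the proof of Lemma~\ref{lem:cover}. We may assume that $F\ne\emptyset$, which implies $|R|\ge\zeta d$. Let $G_F$ consist of the edges of $G^*$ that meet $F$.

An \emph{arc} is an ordered pair $uv$ of elements of $V^*$. It is a \emph{hub arc} if $u$ and $v$ lie in the same hub, where $u=v$ is allowed. We view an arc both as a position in a matrix and as an edge of a bipartite graph, joining row $u$ to column $v$. A non-empty set of arcs is an \emph{expander} if, in the bipartite graph that it spans, every set $U$ of at most half of the vertices sends out at least $d|U|/L^4$ edges. For a matrix $X$, we write $X(E)$ for the total weight of a set $E$ of arcs, and $X(A,B)$ for $X(A\times B)$. An expander is \emph{heavy} if each of its arcs has weight at least $1/(20d)$.

\begin{lem}\label{lem:weights}
There are an orientation of $G_F$, a doubly stochastic matrix $X$ on $V^*$, a set $\cB$ of arcs and a set $\cU$ of $O(|R|)$ edges of $G_F$ with the following properties.
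\begin{enumerate}
\item All entries of $X$ are at most $128/d$. All hub arcs have positive weight, and every other arc of positive weight is the direction of an edge of $G_F$. Every cell $u$ satisfies $X(u,F)\le 64\zeta$ and $X(F,u)\le64\zeta$.
\item We have $X(\cB)=O(|R|/(dL))$. Every directed cycle whose arcs have positive weight contains an arc of $\cB$ or an arc of a heavy expander.
\item If $S\subset F$ and $\cU_S$ is the set of edges of $\cU$ that meet $S$, then
\[
e(S,V\sm S)\le|\cU_S|+O\big(dX(S,V^*\sm S)+d|S|/L^2\big).
\]
\end{enumerate}
\end{lem}

We shall use the following case of the bounded differences inequality~\cite{McD}. Let $Y=\sum Y_j$, where $0\le Y_j\le y_j$ and $\sum y_j\le y$. Suppose that each $Y_j$ depends on at most three of a family of independent variables, and that for each variable the $y_j$ of the terms depending on it sum to at most $g$. Then
\begin{equation}\label{eq:conc}
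\mathbb{P}\big[|Y-\Ex Y|\ge\theta y\big]\le2\exp\big(-\theta^2y/(2g)\big).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
The proof has four steps.

\step{1}{Replacing the hubs by links}

For a hub $H$, let $E_H$ be the set of edges between $H$ and $F$. There are two kinds of \emph{links}. An edge of $G[F]$, traversed in either direction, is a link of weight $1$. An ordered pair $(e,f)$ of edges of the same set $E_H$, possibly equal, is a link of weight $1/|E_H|$. It starts in $F$, traverses $e$ towards the hub, and returns to $F$ along $f$. Denote these weights by $w$. Every edge of $G_F$ is traversed in each direction by links of total weight $1$.

Let $B$ be the weighted bipartite multigraph on the rows and columns of $F$ in which each link joins the row of its start to the column of its end. All weighted degrees in $B$ equal $d$. For $U\subset V(B)$ and a weighting $z$ of the links, let $z^+(U)$ be the weight of the links with row in $U$ and column outside $U$, and let $z^-(U)=z^+(V(B)\sm U)$. Put $\partial(U)=w^+(U)+w^-(U)$.

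\begin{claim}\label{claim:parts}
For $1\le k\le d/L$, there is a partition $\cP_k$ of $V(B)$ such that every cut of the graph induced by a part has weight at least $k$, and the links between parts have total weight $O(k|R|/d)$.
\end{claim}

\begin{proof}
Start with one part, and split parts along cuts of weight less than $k$ for as long as possible. If we end with $p$ parts, then the weight between them is less than $kp$. So at least $p/2$ parts $U$ have $\partial(U)<4k$, and it suffices to show that there are $O(|R|/d)$ such parts.

Say that $U$ \emph{claims} a hub $H$ with $E_H\ne\emptyset$ if it contains the row of the end in $F$ for at least half of the edges of $E_H$, or if the same holds for columns. A hub is claimed by at most four parts. Suppose that $\partial(U)<4k$ and that $U$ contains the row or the column of $x\in F$. If $x$ has at least $\zeta d/2$ neighbours in $F$, then $|U|\ge\zeta d/4$. Otherwise $x$ is adjacent to at least $\zeta d/2$ satellites. Each edge from $x$ to a hub not claimed by $U$ contributes at least $1/2$ to $\partial(U)$, so the hubs claimed by $U$ contain at least $\zeta d/4$ satellites. Each of the two outcomes occurs for $O(|R|/d)$ parts.
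\end{proof}

\begin{claim}\label{claim:sample}
Let $z$ be a random weighting of the links with $0\le z\le16w$. Suppose that each value of $z$ depends on at most two of a family of independent variables, and that each variable affects links of total $w$-weight $O(k/L^2)$. Let $\bar z$ be the restriction of $z$ to the links inside parts of $\cP_k$. With probability $1-o(1)$, every $U\subset V(B)$ satisfies $|\bar z^+(U)-\Ex\bar z^+(U)|\le\partial(U)/100$.
\end{claim}

\begin{proof}
Karger and Stein~\cite{KS} showed that, for each positive integer $j$, a connected weighted graph on $N$ vertices has at most $N^{2j}$ cuts of weight at most $j$ times the minimum. So a part has at most $(2n)^{2j+2}$ cuts of weight $y\in[jk,(j+1)k)$. By~\eqref{eq:conc}, the $z$-weight crossing such a cut in a given direction differs from its mean by more than $y/100$ with probability $e^{-\Omega(jL^2)}$. Take a union bound, and add the errors over the parts.
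\end{proof}

A link is \emph{weak} if it joins different parts of $\cP_{d/L}$. The weak links have total weight $O(|R|/L)$. Let $\cU$ consist of the edges that are traversed by weak links of total weight more than $1/10$, together with all sets $E_H$ of size less than $L^2$. Then $|\cU|=O(|R|/L)$. For the rest of the proof, a hub is \emph{big} if $|E_H|\ge L^2$.

\step{2}{Orienting the edges}

Orient the edges of $G_F$ independently and uniformly at random. A link follows the orientation with probability $1/2$ or $1/4$, except for the links $(e,e)$, which have total weight at most $m$. On a link that follows the orientation, let $w_1$ be $w$ divided by this probability. On other links let $w_1=0$. Claims~\ref{claim:parts} and~\ref{claim:sample} with $k=L^2$ show that, with probability $1-o(1)$,
\begin{equation}\label{eq:w1}
|w_1^+(U)-w^+(U)|\le\partial(U)/100+O(sL^2)\qquad\text{for all }U.
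\end{equation}
Fix an orientation for which this holds and, for every big hub $H$, at least $0.49|E_H|$ edges of $E_H$ point in each direction.

\step{3}{Destroying the cycles that avoid expanders}

Consider the arcs that are directions of edges outside $\cU$. Call such an arc \emph{inner} if it lies in an expander consisting of such arcs. An edge outside $\cU$ is \emph{loose} if its direction is not inner.

A bipartite graph on $N$ vertices that contains no expander has at most $(d/L^4)N\log_2N$ edges. To see this, split it repeatedly along cuts that violate expansion, and charge each cut to its smaller side. Hence any $N$ elements of $V^*$ span $O(dN/L^3)$ loose edges. We can therefore order $V^*$ so that each element sends $O(d/L^3)$ loose edges to later ones.

An element of $V^*$ \emph{dominates} a big hub $H$ if it meets at least $|E_H|/L^2$ edges of $E_H$. A hub is dominated by at most $L^2$ vertices of $F$ and at most $L^2$ cells. Move all dominating vertices of $F$ to the end of the order, and then move all dominating cells after them. As only $O(sL^2)$ elements are moved, the bound $O(d/L^3)$ still holds. If the earlier end of a loose edge in $E_H$ now dominates $H$, then so does the later end. There are $O(sL^4)$ such edges. We add them to $\cU$ and no longer call them loose; still $|\cU|=O(|R|/L)$.

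The \emph{owner} of a loose edge is its earlier end. Each element owns $O(d/L^3)$ edges, and at most $|E_H|/L^2$ edges of any $E_H$. Declare each element a source or a sink, independently and uniformly at random. An edge is \emph{forbidden} if it is loose and either enters an owner that is a source or leaves an owner that is a sink. All other edges are \emph{allowed}.

Put $w_2=w_1$ on weak links. On any other link, put $w_2=0$ if it has a forbidden edge, and otherwise let $w_2$ be $w_1$ divided by the probability that its edges are allowed. Then $w_2\le16w$. Moreover $\Ex w_2=w_1$, except on links $(e,f)$ whose two edges have the same owner.

These exceptional links matter little. Given $U$ and $H$, put $N=|E_H|$. Let $a$ count the edges of $E_H$ whose end in $F$ has its row in $U$, and let $c$ count those whose end in $F$ has its column outside $U$. The exceptional links through $H$ contribute at most $\min\{a,c\}/L^2$ to $w^+(U)$. On the other hand, the contribution of all links through $H$ to $\partial(U)$ is
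\[
\frac{ac+(N-a)(N-c)}{N}\ge\frac{\min\{a,c\}}2 .
\]
Thus $|\Ex w_2^+(U)-w_1^+(U)|\le8\partial(U)/L^2$. By~\eqref{eq:w1} and Claim~\ref{claim:sample} with $k=d/L$, with probability $1-o(1)$ we have
\begin{equation}\label{eq:w2}
|w_2^\pm(U)-w^\pm(U)|\le\partial(U)/10\qquad\text{whenever }\partial(U)\ge d/L.
\end{equation}
By~\eqref{eq:conc} and union bounds, the following also hold with probability $1-o(1)$, for a large constant $C$.
\begin{enumerate}[label=\rm(\roman*)]
\item For every big hub $H$, at least $|E_H|/5$ allowed edges of $E_H$ point in each direction.
\item If $S\subset F$ and at least $Cd|S|/L^2$ edges outside $\cU$ have exactly one end in $S$, then at least a quarter of these edges are allowed.
\end{enumerate}
(In (ii), the failure probability for a given non-empty $S$ is at most $n^{-3|S|}$.) Fix an outcome with all three properties.

\step{4}{Restoring the row and column sums}

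We look for a weighting $z$ of the links in which all degrees of $B$ equal $d$ and $l\le z\le2w_2$. Here $l=0$ on weak links and $l=w_2/2$ on the others. Note that $w^+(U)-w^-(U)$ is $d$ times the number of rows in $U$ minus $d$ times the number of columns in $U$. So by Hoffman's circulation theorem~\cite{Hof}, $z$ exists if and only if
\[
2w_2^+(U)-l^-(U)\ge w^+(U)-w^-(U)\qquad\text{for all }U\subset V(B).
\]
If $\partial(U)\ge d/L$, then by~\eqref{eq:w2} the left side is at least $\frac74w^+(U)-\frac34w^-(U)$, which is enough. If $\partial(U)<d/L$, then only weak links cross the cut, so $l^-(U)=0$. The right side is then a multiple of $d$ of absolute value less than $d$, so it is zero. Hence $z$ exists.

Give each edge of $G_F$ the total $z$-weight of the links that traverse it, divided by $d$. This is at most $32/d$. An allowed edge outside $\cU$ gets at least $1/(20d)$. This is clear inside $F$. For an edge of $E_H$, property (i) and the definition of $\cU$ give at least $\frac12(\frac15-\frac1{10})/d$.

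For an arc $uv$ that is not a hub arc, let $X(uv)$ be the total weight of the edges directed from $u$ to $v$. The rows and columns of $F$ then have sum $1$. For a cell $u$, the numbers $\alpha_u=X(u,F)$ and $\alpha'_u=X(F,u)$ are at most $64\zeta$, and they have the same sum over each hub $H$. Putting
\[
X(uv)=\frac{(1-\alpha_u)(1-\alpha'_v)}{\sum_{x\in H}(1-\alpha_x)}\qquad\text{for }u,v\in H
\]
makes $X$ doubly stochastic. These entries lie between $1/(4d)$ and $4/d$, and (a) follows. Property (c) follows from (ii), since $X(S,V^*\sm S)=X(V^*\sm S,S)$.

Let $\cB$ consist of the directions of the edges of $\cU$ and of the forbidden edges. Arcs of the first kind have total weight $O(|\cU|/d)$. For any other arc of $\cB$, all edges in that direction are forbidden, so its weight comes from weak links only. Hence $X(\cB)=O(|R|/(dL))$. Inner arcs lie in heavy expanders, and the hub arcs of each hub form a heavy expander. So a cycle violating (b) would consist of directions of allowed loose edges. Its earliest vertex would own an allowed edge entering it and an allowed edge leaving it, which is impossible.
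\end{proof}

\section{Choosing a typical cycle factor}\label{sec:random}

Fix $X$, $\cB$ and $\cU$ as in Lemma~\ref{lem:weights}. From now on `arc' means an arc of positive weight. A \emph{cycle factor} is a set $\sigma$ of arcs with exactly one in each row and each column. We regard it as a partition of $V^*$ into directed cycles, where loops are allowed.

We need a cycle factor that meets every set with a short description about as often as expected. Fix any map from finite sequences of elements of $[n]$ to sets of arcs. A set has \emph{complexity} $t\ge1$ if it is the image of a non-empty sequence of length at most $t$. The descriptions that we use appear in Section~\ref{sec:merge}, and the rules for decoding them do not depend on the cycle factor.

\begin{lem}\label{lem:typical}
There is a cycle factor $\sigma_0$ that has $O(sL)$ cycles and at most $4X(\cB)$ arcs in $\cB$, such that every set $E$ of complexity $t$ satisfies
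\[
X(E)\le2|\sigma_0\cap E|+O((t+s)L)\quad\text{and}\quad|\sigma_0\cap E|\le2X(E)+O((t+s)L).
\]
\end{lem}

The proof compares two bounds on permanents. An $N\times N$ doubly stochastic matrix has permanent at least $e^{-N}$~\cite{Ego,Fal}, and a $0$--$1$ matrix with positive row sums $j_u$ has permanent at most $\prod_u(j_u!)^{1/j_u}$~\cite{Bre}. This comparison, in entropy form, underlies the bound on the number of cycles in~\cite{Cent}. Related calculations appear in~\cite[Appendix~B.5]{LL} and in~\cite{Lee}.

\begin{proof}
Let $N=|V^*|$. Among the distributions on cycle factors that contain each arc $e$ with probability $X(e)$, let $\mu$ have maximum entropy. Apply Birkhoff's theorem to $X$ minus a small multiple of the sum of all cycle factors. This shows that one of these distributions has full support, so $\mu$ has full support too. By Lagrange multipliers, $\mu(\sigma)=\prod_{e\in\sigma}A(e)/\per A$ for a non-negative matrix $A$ with the same support as $X$. A matrix with the support of a doubly stochastic matrix can be made doubly stochastic by scaling its rows and columns~\cite{SK}. This does not change $\mu$, so we assume that $A$ is doubly stochastic.

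Put $\nu(\sigma)=e^N\prod_{f\in\sigma}X(f)$. For $\sigma$ drawn from $\mu$,
\[
\Ex\log\frac{\mu(\sigma)}{\nu(\sigma)}\le\sum_fX(f)\log\frac{A(f)}{X(f)}\le\sum_f\big(A(f)-X(f)\big)=0.
\]
Jensen's inequality now gives, for every function $\Phi$,
\begin{equation}\label{eq:jensen}
\Ex\,\Phi(\sigma)\le\log\sum_\sigma\nu(\sigma)e^{\Phi(\sigma)}.
\end{equation}

Next, let $Y$ be a square matrix of order at most $n$, with entries in $[0,256/d]$ and row sums $r_u$. Consider the random $0$--$1$ matrix with independent entries and mean $dY/256$. We apply the upper bound on its permanent, use $(j!)^{1/j}\le(j+2L)/e$ for $1\le j\le n$, and take expectations. This yields
\begin{equation}\label{eq:bregman}
\per Y\le\prod_u\frac{r_u+\rho}{e},\qquad\text{where }\rho=512L/d.
\end{equation}
For $\theta\in\{1,-1/2\}$ and any set $E$ of arcs, it follows that
\[
\sum_\sigma\nu(\sigma)(1+\theta)^{|\sigma\cap E|}\le\exp\big(\theta X(E)+\rho N\big).
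\]
Let $\Phi(\sigma)$ be the maximum of $0$ and of $|\sigma\cap E|\log(1+\theta)-\theta X(E)-2tL$, taken over both $\theta$, all $t\ge1$ and all sets $E$ described by sequences of length $t$. There are $n^t$ such sequences, so~\eqref{eq:jensen} gives $\Ex\Phi\le\rho N+O(1)=O(sL)$.

Now let $c(\sigma)$ be the number of cycles of $\sigma$. Exactly $2^{c(\sigma)}$ sets $S\subset V^*$ are unions of cycles. Writing $X[S]$ for a principal submatrix and using~\eqref{eq:bregman}, we get
\[
\sum_\sigma\nu(\sigma)2^{c(\sigma)}=e^N\sum_S\per X[S]\,\per X[V^*\sm S]\le\sum_S\prod_u\big(X(u,S_u)+\rho\big),
\]
where $S_u$ is whichever of $S$ and $V^*\sm S$ contains $u$. Expand the product as a sum over partial maps on $V^*$, in which $u$ is sent to $v$ with weight $X(uv)$ or is left undefined with weight $\rho$. A partial map with $a$ undefined points and $b$ cycles arises from $2^{a+b}$ sets $S$. We absorb $2^a$ by replacing $\rho$ with $2\rho$, and read $2^b$ as the number of ways to select some of the cycles. Summing first over the selected cycles bounds the total by
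\[
(1+2\rho)^N\exp\Big(\sum_{j=1}^N\frac{\tr X^j}{j}\Big)=e^{O(sL)},
\]
since all entries of $X^j$ are at most $128/d$. Thus $\Ex\,c(\sigma)=O(sL)$ by~\eqref{eq:jensen}.

By Markov's inequality, there is a cycle factor for which each of $\Phi(\sigma)$, $c(\sigma)$ and $|\sigma\cap\cB|$ is at most four times its mean. It has the required properties.
\end{proof}

\section{Merging the cycles}\label{sec:merge}

We modify $\sigma_0$ in two stages, changing $O(sL^{11})$ arcs in total. So every cycle factor $\sigma$ that we meet satisfies
\begin{equation}\label{eq:typical}
X(E)\le2|\sigma\cap E|+O(tL+sL^{11})\quad\text{and}\quad|\sigma\cap E|\le2X(E)+O(tL+sL^{11})
\end{equation}
for all sets $E$ of complexity $t$.

\subsection{Absorbing the short cycles}

Put $\ell=\lceil d/L^{40}\rceil$. A cycle is \emph{short} if it has fewer than $\ell$ vertices, and \emph{long} otherwise. For each arc that lies in a heavy expander, fix one such expander in advance.

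\begin{lem}\label{lem:short}
Suppose that $\sigma$ satisfies~\eqref{eq:typical} and has a short cycle $C$ with an arc in a heavy expander. Then we can decrease the number of short cycles by replacing $O(L^{10})$ arcs of $\sigma$ with arcs of a heavy expander.
\end{lem}

\begin{proof}
Let $u_0v_0$ be the arc, let $\Gamma$ be its expander, and write $|\Gamma|$ for the number of vertices of $\Gamma$. The degrees in $\Gamma$ lie between $d/L^4$ and $20d$. Put $h=\lceil L^{10}\rceil$ and $\beta=L^{-9}$.

We first choose sets of arcs that are far apart along $\sigma$. Cut each long cycle into \emph{segments} of between $\ell$ and $2\ell$ consecutive arcs, and regard each short cycle other than $C$ as one segment. Independently, make each segment active with probability $1/2$ and give it a uniformly random index in $\{-h,\dots,h\}$. Let $M_i$ be the union of the active segments of index $i$ that are not next to another active segment.

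An arc of $\sigma$ outside $C$ lies in $M_i$ with probability at least $1/(24h)$. By~\eqref{eq:conc}, a given set of $y$ such arcs misses $M_i$ with probability at most $2\exp(-\Omega(y/(h^2\ell)))$. By a union bound and~\eqref{eq:typical}, we can fix an outcome in which every set $E$ of complexity $t$ that misses some $M_i$ has $X(E)=O(h^2\ell tL)=O(td/L^{19})$. As $\Gamma$ is heavy, this has the following consequence for $x\ge\beta d$.
\begin{equation}\label{eq:miss}
\text{If $E\subset\Gamma$ has complexity $O(x/(\beta d))$ and misses some $M_i$, then $|E|\le\beta dx$.}
\end{equation}

We now grow a list of rows in rounds $1,\dots,h$, starting with $u_0$. Let $N_i$ be the neighbourhood of the list in $\Gamma$ after round $i$. The \emph{candidates} in round $i$ are the rows $u$ for which some arc $uv\in M_i\cap\Gamma$ has $v\in N_{i-1}$. During the round we add candidates one at a time, for as long as some candidate has at least $\beta d$ neighbours outside the neighbourhood of the current list. After round $i$ the list has at most $|N_i|/(\beta d)$ rows.

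Since $(1-\beta)^{-h}>n$, some round $i$ has $|N_i\sm N_{i-1}|\le\beta|N_i|$. Let $A$ be the set of rows of $\Gamma$ with fewer than $\beta d$ neighbours outside $N_i$. Let $E$ be the set of arcs of $\Gamma$ from rows outside $A$ to $N_{i-1}$. All candidates of round $i$ lie in $A$, so $E$ misses $M_i$. The set $E$ is determined by $u_0v_0$, the list after round $i$, and its length after round $i-1$. Hence $|E|\le\beta d|N_i|$ by~\eqref{eq:miss}. The number of edges of $\Gamma$ that leave $U=A\cup N_i$ is therefore at most
\[
\beta d|A|+\beta d|N_i|+20d|N_i\sm N_{i-1}|\le21\beta d|U|.
\]
By expansion, $U$ contains more than half of the vertices of $\Gamma$. Applying expansion to its complement shows that $N_h$ contains all but $21|\Gamma|/L^5$ of the columns of $\Gamma$.

Run the same process from the column $v_0$, with rows and columns exchanged, using $M_{-1},\dots,M_{-h}$. It produces a set $N'_h$ containing all but $21|\Gamma|/L^5$ of the rows. There are at least $d|\Gamma|/(4L^4)$ arcs of $\Gamma$ from $N'_h$ to $N_h$, and they form a set of complexity $O(|\Gamma|/(\beta d))$. By~\eqref{eq:miss}, one of them lies in $M_0$. Tracing both processes back from this arc, we find arcs $u_1v_1,\dots,u_jv_j$ from distinct sets $M_i$, where $1\le j\le2h+1$, such that
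\[
u_0v_1,\ u_1v_2,\ \dots,\ u_{j-1}v_j,\ u_jv_0\in\Gamma.
\]
Replace $u_0v_0,\dots,u_jv_j$ by these arcs.

The deleted arcs lie in distinct segments, no two of them next to each other, or in $C$. So every path that is cut from a long cycle has at least $\ell$ vertices. A short cycle loses at most one arc, and this arc is not put back. Hence each new short cycle is made up of at least two old ones. As $C$ loses an arc, the number of short cycles decreases.
\end{proof}

Starting from $\sigma_0$, apply Lemma~\ref{lem:short} for as long as possible. There are $O(sL)$ steps, so $O(sL^{11})$ arcs change and the result has $O(sL^{11})$ cycles. A remaining short cycle has no arc in a heavy expander. It therefore consists of arcs of $\sigma_0$, and by Lemma~\ref{lem:weights}(b) one of them is in $\cB$. Thus $O(|R|/(dL))$ short cycles remain.

\subsection{Switching along $4$-cycles}

Arcs $uv$ and $u'v'$, not necessarily disjoint, are \emph{partners} if $uv'$ and $u'v$ are arcs too. If two partners lie on different cycles, then replacing them with $uv'$ and $u'v$ merges these cycles. Do this for as long as possible, and call the result $\sigma$. It satisfies~\eqref{eq:typical} and has $O(|R|/(dL))$ short cycles.

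The arcs between $F$ and a given hub have total weight at most $256\zeta d$. By~\eqref{eq:typical}, $\sigma$ contains at most $d/1000$ of them. In particular, $\sigma$ has a hub arc in every hub. Let $\mathcal{C}$ be the set of cycles of $\sigma$ with no hub arc, and write $S_C=V(C)\cap F$.

\begin{lem}\label{lem:closed}
We have $\displaystyle\sum_{C\in\mathcal{C}}\big(X(S_C,V^*\sm S_C)+|V(C)\sm F|\big)=O(|R|/L^{49})$.
\end{lem}

\begin{proof}
Give the cycles of $\sigma$ distinct colours from $[n]$. The \emph{true colour} of an arc of $\sigma$ is the colour of its cycle. We shall use a few arcs of $\sigma$ to colour almost all arcs, and then show that the relevant rows and columns are nearly monochromatic.

\step{1}{Colouring the arcs}

Put $\lambda=L^{100}$. Given $T\subset\sigma$ and an arc $e$, let $\Col(e)$ be the set of true colours of the partners of $e$ in $T$. If $e\in\sigma$, then $\Col(e)$ contains no colour other than the true colour of $e$. Say that a colour $i\in[n]$ \emph{fits} $e$ if the partners $f$ of $e$ with $|\Col(f)|\le1$ and $i\notin\Col(f)$ have total weight at most $\lambda$. Any set defined from $T$ and its true colours has complexity $O(|T|+1)$.

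Initially let $T$ contain one hub arc of $\sigma$ from each hub. While there is an arc of $\sigma$ that its true colour does not fit, add it to $T$. Each addition increases $\sum_fX(f)\min\{|\Col(f)|,2\}$ by more than $\lambda$. All hub arcs have $\Col\ne\emptyset$ from the start, and the other arcs have total weight at most $2|F|$. The arcs with $|\Col|\ge2$ avoid $\sigma$, so~\eqref{eq:typical} bounds their weight. Hence
\[
\lambda(|T|-m)\le2|F|+O(|T|L+sL^{11}).
\]
As $|R|\ge\zeta d$, the process stops with $|T|=O(|R|/\lambda)$. For sets defined from the final $T$, the error terms in~\eqref{eq:typical} are $O(|R|/L^{99})$.

Define a partial colouring $\chi$ of the arcs as follows.
\begin{itemize}
\item If $\Col(e)=\{i\}$ and $i$ fits $e$, then $\chi(e)=i$.
\item If $\Col(e)=\emptyset$ and exactly one colour $i$ fits $e$, then $\chi(e)=i$.
\item If $\Col(e)=\emptyset$ and at least two colours fit $e$, then $\chi(e)$ is a new colour, private to $e$.
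\end{itemize}
Every arc of $\sigma$ receives its true colour or a private one. So by~\eqref{eq:typical} the uncoloured arcs have total weight $O(|R|/L^{99})$. Moreover, for every coloured arc $e$,
\begin{equation}\label{eq:partners}
\text{the coloured partners $f$ of $e$ with $\chi(f)\ne\chi(e)$ have total weight at most $2\lambda$.}
\end{equation}
In the first two cases this holds because $\chi(f)\ne i$ implies $i\notin\Col(f)$. In the third case it holds because $\Col(f)$ misses one of two colours that fit $e$.

\step{2}{Most rows and columns are nearly monochromatic}

Order all the colours. For $u\in F$ and $u'\in V^*$, let $c(u,u')$ be the sum of $X(uv)X(u'v)$ over all $v$ with $\chi(uv)<\chi(u'v)$. If both $v$ and $v'$ appear in this sum, then $\chi(uv)\ne\chi(u'v')$ or $\chi(uv')\ne\chi(u'v)$. Both of these pairs are partners. By~\eqref{eq:partners},
\[
\sum_{u\in F}\sum_{u'}c(u,u')^2\le2\cdot2\lambda|F|\cdot(128/d)^2.
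\]
The Cauchy--Schwarz inequality gives $\sum c(u,u')=O(|F|\sqrt{\lambda n}/d)=O(|F|/L^{100})$. The same bound holds when the order of the colours is reversed.

The \emph{column defect} of a coloured arc $e$ is the weight of the arcs in its column that do not have colour $\chi(e)$, including the uncoloured ones. Its \emph{row defect} is defined in the same way. We have shown that the column defects of the coloured arcs with row in $F$, weighted by $X$, sum to $O(|R|/L^{99})$. By symmetry, so do the row defects of the coloured arcs with column in $F$.

Put $\delta=L^{-49}$. Call an arc $uv$ \emph{dirty} if one of the following holds, and \emph{clean} otherwise:
\begin{itemize}
\item it is uncoloured;
\item $u\in F$ and its column defect exceeds $\delta$, or $v\in F$ and its row defect exceeds $\delta$;
\item $v\in F$ and some colour other than $\chi(uv)$ has weight at least $1-\delta$ in column $v$.
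\end{itemize}
The dirty arcs have total weight $O(\delta|R|)$. By~\eqref{eq:typical}, $\sigma$ has $O(\delta|R|)$ dirty arcs. Let $D$ be the set of their columns.

\step{3}{Bounding the weight that leaves a cycle}

Let $C\in\mathcal{C}$ have colour $i$. No hub arc $e$ has $\chi(e)=i$, since $\Col(e)$ contains the colour of a cycle with a hub arc. Suppose that $uv$ is clean, $u\in F$ and $\chi(uv)=i$. Then colour $i$ has weight at least $1-\delta$ in column $v$. In the column of a cell, hub arcs have weight at least $1-64\zeta$, so $v\in F$. If the arc of $\sigma$ entering $v$ is clean, then it has colour $i$ and so lies on $C$. Thus
\begin{equation}\label{eq:head}
v\in F\quad\text{and}\quad v\in S_C\cup D.
\end{equation}

Now let $u\in S_C$, and suppose that the arc $uv$ of $\sigma$ is clean. Its column defect is at most $\delta$, so its colour is not private, and hence is $i$. By~\eqref{eq:head} we have $v\in F$, so the row defect of $uv$ is at most $\delta$. Applying~\eqref{eq:head} to all clean arcs of colour $i$ in row $u$, we find that
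\[
X(u,V^*\sm S_C)\le\delta+X(\text{dirty arcs in row }u)+X(u,D).
\]
If the arc of $\sigma$ leaving $u$ is dirty, we use the bound $1$ instead. The sum over all $C$ and $u$ is $O(\delta|R|)$. Finally, each cell on $C$ is entered from $S_C$, and we have just seen that the entering arc must be dirty. So the cycles in $\mathcal{C}$ contain $O(\delta|R|)$ cells.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
For each arc of $\sigma$ that is not a hub arc, choose an edge of $G_F$ with that direction. Let $J^*$ be the set of chosen edges. Distinct arcs give distinct edges, so (a) holds. The factor $\sigma$ enters each hub as often as it leaves it, and it has at most $d/1000$ arcs between the hub and $F$. This gives (b).

The cycles of $J^*$ correspond to the members of $\mathcal{C}$. For $C\in\mathcal{C}$, put
\[
\Delta(C)=X(S_C,V^*\sm S_C)+|V(C)\sm F|+|\cU_{S_C}|/d.
\]
If $\Delta(C)\le|V(C)|/L^2$, then $C$ is closed, by Lemma~\ref{lem:weights}(c). Lemma~\ref{lem:closed} and the bound $|\cU|=O(|R|)$ give $\sum_C\Delta(C)=O(|R|/L^{49})$. Hence the number of long cycles in $\mathcal{C}$ that are not closed is $O(|R|/(\ell L^{47}))=O(|R|/(dL^7))$. There are $O(|R|/(dL))$ short cycles, and (c) follows.
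\end{proof}

\section{Concluding remarks}\label{sec:end}

Theorem~\ref{thm:main} and Proposition~\ref{prop:example} locate the degree above which $n/(d+1)$ cycles always suffice, but only up to a polylogarithmic factor. We have not tried to optimise the exponent $150$. Removing the factor altogether seems to need a new idea, because the error $(n/d)\log n$ in Lemma~\ref{lem:typical} exceeds $d$ when $d$ has order $\sqrt n$.

For odd $d\ge3$, the classical graph in which one vertex is joined by bridges to $d$ pieces of order $d+2$ has $(d+1)^2$ vertices and no $2$-factor. We know of no smaller obstruction. Does every $d$-regular graph on $n<(d+1)^2$ vertices, with $d\ge2$, have a partition into at most $n/(d+1)$ cycles?

For smaller $d$ one has to admit edges as cycles, and our examples exceed $n/(d+1)$ only slightly. It is possible that $n/d$ cycles always suffice, although to our knowledge even $O(n/d)$ is open. It would also be interesting to extend the results of~\cite{LPY} on digraphs and bipartite graphs to the range of Theorem~\ref{thm:main}.

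\end{document}
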